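\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sse}{\subseteq}
\newcommand{\scr}[1]{\mathcal{#1}}
\DeclareMathOperator{\cl}{cl}
\newcommand{\arh}{Arhangel'ski\u{\i}}

\begin{document}

\title[On the Carlson--Porter cardinality bound]
{On the Carlson--Porter bound for the cardinality of Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carlson and Porter
that $|X|\leq 2^{aL'(X)t_c(X)\psi_c(X)}$ for every Hausdorff space $X$
(Theorem~\ref{main}). To each small subset of $X$ we attach an equivalence
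relation with few classes, and we show that a set containing representatives
for all of its own small subsets must be $X$. This one device replaces both
the preliminary estimate for the size of $c$-closures and the theorem of
Hodel used in the original proof. The argument applies to arbitrary
convergent open filters. Its corollaries therefore include a) the
Bella--Cammaroto bound $2^{aL_c(X)t(X)\psi_c(X)}$ for Hausdorff spaces, and
b) the Dow--Porter bound $2^{\psi_c(X)}$ for H-closed spaces.
\end{abstract}

\maketitle

\section{Introduction.}

Recall that a Hausdorff space is \emph{H-closed} when each of its open covers
contains finitely many sets with dense union. The inequality
$|X|\leq 2^{\chi(X)}$ was proved for Lindel\"of spaces by \arh~\cite{Arh} in
1969. For H-closed spaces it was proved in 1982 by Dow and Porter~\cite{DP},
in the stronger form $|X|\leq 2^{\psi_c(X)}$. Bella asked for a single
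inequality, valid in all Hausdorff spaces, that accounts for both cases.
Carlson and Porter answered him by using convergent open ultrafilters to
define an operator $c$, a covering invariant $aL'(X)$, and a tightness
$t_c(X)\leq\chi(X)$. The invariant $aL'(X)$ is countable for Lindel\"of spaces
and for H-closed spaces, and their main result is the following.

\begin{theorem}[{Carlson/Porter \cite[Theorem 4.4]{CP}}]\label{CP}
Every Hausdorff space $X$ satisfies
$$|X|\leq 2^{aL'(X)t_c(X)\psi_c(X)}.$$
\end{theorem}

The proof in~\cite{CP} has three stages. First, each singleton is expressed
as an intersection of sets of the form $c(\widehat V)$
\cite[Proposition 4.1]{CP}. Second, each point of $c(A)$ is reconstructed
from a family of small subsets of $A$, which gives
$|c(A)|\leq|A|^{t_c(X)\psi_c(X)}$ \cite[Proposition 4.2]{CP}. Third, this
estimate is fed into a general closing-off theorem quoted from Hodel
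\cite[Theorem 3.1]{Hodel06}. The recursion behind that theorem has two tasks:
to add the closures of small sets, and to add points missed by small families
of neighborhoods.

Variations on Theorem~\ref{CP} appear in \cite{BBC} and \cite{BasCar}.
Bella~\cite{Bella} gave another common extension of the Lindel\"of and
H-closed properties, which also covers ccc spaces. His bound is
$2^{\chi(X)}$, and his recursion has the same two tasks, with cluster points
of nets in place of closures. In arguments of this kind the recursion may be
exchanged for an elementary submodel. One then checks that the model contains
the sets used to reconstruct a point, as well as the small covers; see
\cite{Dow} for the method and \cite[Theorem 4.1]{FM} for a recent instance.

In this note we prove Theorem~\ref{CP} directly from the definitions. Let
$\kappa$ be the exponent, and fix $\kappa$ neighborhoods of each point.
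Roughly, two points are equivalent over a set $A$ if a) the points of $A$
cannot tell their neighborhoods apart, and b) the neighborhoods of the points
of $A$ cannot tell the two points apart. We take a set $H$ of size at most
$2^\kappa$ that meets every class over every $A\in[H]^{\leq\kappa}$. Nothing
else is required of $H$, and its construction mentions neither the operator
$c$ nor any cover. Condition a) forces $H$ to be $c$-closed, and condition b)
then forces $H=X$. As we never adjoin a $c$-closure, we need no preliminary
bound on its size.

The ingredients have well-known antecedents. We keep a recursion of length
$\kappa^+$, as in the method of Pol~\cite{Pol} and \v{S}apirovski\u{\i} (see
\cite{Hodel06}). Choosing a set that realizes every type over its small
subsets is the device of Simpson's model-theoretic proof of the
Erd\H{o}s--Rado theorem (see \cite[\S7.2]{CK}), and combinatorial treatments
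of that theorem and of \arh's inequality were given by Hodel~\cite{Hodel91}.
Condition a) is an indexed form of the classical coding of points by traces
of neighborhoods, which also underlies \cite[Proposition 4.2]{CP}. The
simplification here comes from two observations. Keeping the index lets us
compare two points by means of a single open set, so that no point has to be
reconstructed. After that, one choice of representatives performs both tasks
of the usual recursion.

The definitions are collected in \S2. In \S3 we estimate the invariants of an
H-closed space; this is needed only to deduce the Dow--Porter bound. The main
proof is in \S4 and can be read immediately after \S2.

\emph{Throughout, $X$ is a Hausdorff space}, and cardinal functions take
infinite values. We write $[S]^{\leq\kappa}$ for the family of subsets of $S$
of size at most $\kappa$.

\section{The cardinal function $aL'(X)$.}

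An \emph{open filter} on $X$ is a nonempty family of nonempty open sets that
is closed under finite intersections and open supersets. An \emph{open
ultrafilter} is a maximal open filter. An open filter \emph{converges} to $x$
if it contains every open neighborhood of $x$.

The next two definitions are those of \cite[\S2]{CP}, except that we do not
require the filters to be maximal.

\begin{definition}
A \emph{selection} on $X$ is a function $b$ assigning to each $x\in X$ an
open filter $b(x)$ that converges to $x$. It is a \emph{section} if every
$b(x)$ is an open ultrafilter. For a selection $b$ and $A\sse X$, put
$$c_b(A)=\{x\in X:\text{each open }U\ni x\text{ belongs to }b(a)
\text{ for some }a\in A\}.$$
Clearly $A\sse c_b(A)$. When equality holds, $A$ is called
\emph{$c_b$-closed}.
\end{definition}

In the notation $\widehat U_b=\{a\in X:U\in b(a)\}$ of \cite{CP}, the
condition on $U$ reads $\widehat U_b\cap A\neq\varnothing$.

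\begin{definition}
Let $b$ be a selection on $X$. Each of the following is the least infinite
cardinal $\kappa$ with the stated property.
\begin{itemize}
\item[(a)] $aL^b(X)$: whenever a family $\scr V$ of open subsets of $X$
covers a $c_b$-closed set $C$, there is $\scr W\in[\scr V]^{\leq\kappa}$ with
$C\sse\bigcup_{W\in\scr W}\cl W$.
\item[(b)] $t_b(X)$: whenever $x\in c_b(B)$, there is $A\in[B]^{\leq\kappa}$
with $x\in c_b(A)$.
\item[(c)] $\psi_c(X)$: each $x\in X$ has a family of at most $\kappa$ open
neighborhoods whose closures have intersection $\{x\}$.
\end{itemize}
\end{definition}

Sections exist by Zorn's lemma. The invariant $aL'(X)$ is the minimum of
$aL^b(X)$ over all sections $b$. Carlson and Porter fix a section $b'$
attaining this minimum, and their $c$ and $t_c(X)$ are $c_{b'}$ and
$t_{b'}(X)$.

If instead $b(x)$ is the filter of open neighborhoods of $x$ for every $x$,
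then $c_b$ is the ordinary closure. In that case $t_b(X)$ is the tightness
$t(X)$, and $aL^b(X)$ is the almost Lindel\"of degree with respect to closed
sets, $aL_c(X)$.

\section{H-closed spaces.}

Part (a) below, together with its argument, is from \cite[\S3]{CP}. Part (b)
replaces the passage to the semiregularization in \cite[Corollary 4.6]{CP}.

\begin{proposition}\label{hclosed}
Let $b$ be a section on an H-closed space $X$. Then
\begin{itemize}
\item[(a)] $aL^b(X)=\aleph_0$, and
\item[(b)] $t_b(X)\leq\psi_c(X)$.
\end{itemize}
\end{proposition}

\begin{proof}
An open ultrafilter that omits an open set $W$ contains $X\setminus\cl W$.
It therefore cannot omit all members of a finite family of open sets with
dense union. Hence
\begin{equation}\label{finite}
\text{each open cover of $X$ has a finite subfamily that meets every $b(a)$.}
\end{equation}

(a) Let $\scr V$ be a family of open sets covering a $c_b$-closed set $C$.
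The open sets that belong to no $b(a)$ with $a\in C$ cover $X\setminus C$.
Adding them to $\scr V$ and applying \eqref{finite}, we find a finite
$\scr W\sse\scr V$ that meets $b(a)$ for all $a\in C$. Since $W\in b(a)$
implies $a\in\cl W$, the closures of the members of $\scr W$ cover $C$.

(b) Let $x\in c_b(B)$. Take a family $\scr V$ of at most $\psi_c(X)$ open
neighborhoods of $x$, containing $X$ and closed under finite intersections,
such that $\bigcap_{V\in\scr V}\cl V=\{x\}$. For each $V\in\scr V$ choose
$a_V\in B$ with $V\in b(a_V)$. Given an open $U\ni x$, apply \eqref{finite}
to the cover $\{U\}\cup\{X\setminus\cl V:V\in\scr V\}$. This gives
$V_1,\dots,V_n\in\scr V$ such that every $b(a)$ contains $U$ or one of the
sets $X\setminus\cl V_i$. The latter sets are disjoint from
$V=V_1\cap\dots\cap V_n$, so $U\in b(a_V)$. Thus
$x\in c_b(\{a_V:V\in\scr V\})$.
\end{proof}

\section{The cardinality bound for Hausdorff spaces.}

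Theorem~\ref{CP} is the case $b=b'$ of the following statement, whichever
minimizing section $b'$ has been chosen.

\begin{theorem}\label{main}
For every selection $b$ on a Hausdorff space $X$,
$$|X|\leq 2^{aL^b(X)t_b(X)\psi_c(X)}.$$
\end{theorem}

\begin{proof}
Put $\kappa=aL^b(X)t_b(X)\psi_c(X)$. For each $x\in X$ fix open neighborhoods
$V_\alpha(x)$, $\alpha<\kappa$, with
$\bigcap_{\alpha<\kappa}\cl V_\alpha(x)=\{x\}$. For $A\in[X]^{\leq\kappa}$
and $p,q\in X$, write $p\sim_A q$ if, for all $\alpha<\kappa$ and $a\in A$,
\begin{align}
V_\alpha(p)\in b(a)&\iff V_\alpha(q)\in b(a),\label{one}\\
p\in\cl V_\alpha(a)&\iff q\in\cl V_\alpha(a).\label{two}
\end{align}
A class of this equivalence relation is determined by two subsets of
$\kappa\times A$. So we can choose a set $R(A)\sse X$ of size at most
$2^\kappa$ that meets every class. Define recursively
$$H_\xi=\bigcup\Big\{R(A):A\in\Big[\bigcup_{\eta<\xi}H_\eta\Big]^{\leq\kappa}
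\Big\}\quad(\xi<\kappa^+),\qquad H=\bigcup_{\xi<\kappa^+}H_\xi.$$
As $(2^\kappa)^\kappa=2^\kappa$, induction gives $|H_\xi|\leq2^\kappa$, and
hence $|H|\leq 2^\kappa$. As $\kappa^+$ is regular, each
$A\in[H]^{\leq\kappa}$ lies in $\bigcup_{\eta<\xi}H_\eta$ for some
$\xi<\kappa^+$, so that $R(A)\sse H$. Thus
\begin{equation}\label{rep}
\text{for all $q\in X$ and $A\in[H]^{\leq\kappa}$ there is $p\in H$ with
$p\sim_A q$.}
\end{equation}

\emph{The set $H$ is $c_b$-closed.} Let $q\in c_b(H)$. Since
$t_b(X)\leq\kappa$, there is $A\in[H]^{\leq\kappa}$ with $q\in c_b(A)$. Take
$p\in H$ with $p\sim_A q$. If $p\neq q$, then $q\notin\cl V_\alpha(p)$ for
some $\alpha$. The open neighborhood $V_\alpha(q)\setminus\cl V_\alpha(p)$ of
$q$ then belongs to $b(a)$ for some $a\in A$. It is contained in
$V_\alpha(q)$ and disjoint from $V_\alpha(p)$, so $V_\alpha(q)\in b(a)$ and
$V_\alpha(p)\notin b(a)$, contrary to \eqref{one}. Hence $q=p\in H$.

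\emph{The set $H$ is all of $X$.} Suppose $q\in X\setminus H$. For each
$a\in H$ choose $\alpha(a)<\kappa$ with $q\notin\cl V_{\alpha(a)}(a)$. The
sets $V_{\alpha(a)}(a)$ cover the $c_b$-closed set $H$. Since
$aL^b(X)\leq\kappa$, there is $A\in[H]^{\leq\kappa}$ with
$H\sse\bigcup_{a\in A}\cl V_{\alpha(a)}(a)$. Take $p\in H$ with $p\sim_A q$.
The point $q$ lies outside this union, and by \eqref{two} so does $p$, a
contradiction.

Therefore $|X|=|H|\leq2^\kappa$.
\end{proof}

Taking for $b$ the selection of neighborhood filters gives the inequality of
\cite{BelCam}, and with it \arh's bound $2^{L(X)\chi(X)}$. The version
derived in \cite[Corollary 4.5]{CP} has $\chi(X)$ in place of
$t(X)\psi_c(X)$.

\begin{corollary}[Bella/Cammaroto]
Every Hausdorff space $X$ satisfies $|X|\leq 2^{aL_c(X)t(X)\psi_c(X)}$.
\end{corollary}

Taking for $b$ any section and applying Proposition~\ref{hclosed} gives the
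inequality of \cite{DP}.

\begin{corollary}[Dow/Porter]
Every H-closed space $X$ satisfies $|X|\leq 2^{\psi_c(X)}$.
\end{corollary}

The proof of Theorem~\ref{main} shows that $X$ is its only subset with
property \eqref{rep}. We end by noting that this needs both conditions in the
definition of $\sim_A$, even for compact first countable spaces.

\begin{example}
Let $X$ be the Alexandroff duplicate of $[0,1]$, let $b$ be the selection of
neighborhood filters, and let $D$ be the uncountable set of isolated points.
Here $\kappa=\aleph_0$, and we take $V_\alpha(d)=\{d\}$ for $d\in D$. If
$A\sse D$ is countable, then any two points outside $A$ satisfy \eqref{two}.
So if \eqref{one} were omitted, $H=D$ would have property \eqref{rep}. If
$A\sse X$ is countable, then any two points of $D\setminus A$ satisfy
\eqref{one}. So if \eqref{two} were omitted, $H=X\setminus\{d\}$ would have
property \eqref{rep} for each $d\in D$. \qed
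\end{example}

\end{document}
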